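# Special primes of a Frobenius action, by differentiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katzman and Zhang gave a recursive method for finding the prime annihilators of Frobenius-stable submodules of an Artinian module over a power series ring. We replace the recursion by a closed formula, proved by differentiating one matrix congruence. The proof works over any field of characteristic $p$. Their finiteness statement needs a change of quantifier. We give a counterexample to the printed form, prove the corrected form, and determine all the prime annihilators.

## 1. The result

Let $K$ be any field of characteristic $p>0$ and let $R=K[[x_1,\dots,x_d]]$. Let $E$ be the injective hull of $K$, viewed as the module of inverse polynomials, with its natural Frobenius map $T$. We write elements of $E^\alpha$ as rows and elements of $R^\alpha$ as columns. For a matrix $X$, let $X^{[p]}$ be the matrix of $p$th powers of its entries.

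Fix an $\alpha\times\alpha$ matrix $U$ over $R$ and define
$$\Theta\colon E^\alpha\to E^\alpha,\qquad \Theta(z)=T(z)\,U .$$
A submodule $M\subseteq E^\alpha$ is *stable* if $\Theta M\subseteq M$. A prime of $R$ is *special* if it is the annihilator of a stable submodule.

### The theorem of Katzman and Zhang

The main result of [KZ] has two parts. Theorem 5.1 asserts that there are only finitely many primes $P$ such that $\Theta$ is nonzero on *some* stable submodule with annihilator $P$. Theorem 5.5 is the recursive step of an algorithm for finding them: given a special prime, it finds the special primes minimally containing it.

**The first assertion is false as printed**, even with "not nilpotent" in place of "nonzero". Take $d=\alpha=2$ and $U=\operatorname{diag}((x_1x_2)^{p-1},0)$. For each of the infinitely many primes $P$, the submodule
$$M=Kx_1^{-1}x_2^{-1}\oplus(0:_EP)$$
is stable and has annihilator $P$, and $\Theta$ fixes its element $(x_1^{-1}x_2^{-1},0)$.

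Here $P$ comes from a summand on which $\Theta$ is zero. We will see that this kind of contribution from $\ker\Theta$ is the only source of infinitely many special primes.

### Statement

Put $\mathfrak a=\operatorname{Ann}_R(\ker\Theta)$. Call a prime *essential* if it is the annihilator of a submodule $M$ with $R\,\Theta M=M$.

An *operator of length $j$* is a composite $\partial$ of $j$ derivations of $R$, not necessarily $K$-linear. The identity has length $0$. Let $Y=(Y_1,\dots,Y_\alpha)$ be a row of variables and let $S=R[Y]$. Apply $\partial$ to the entries of $U$ and form the row vector
$$f_\partial=Y^{[p]}\cdot\partial U .$$
For $0\le h\le d$, put $m=h(p-1)$ and define two ideals of $S$:

* $\mathfrak b_h$ is generated by the entries of $f_\partial$ for $\partial$ of length $<m$, and by the $2\times2$ minors of $\begin{pmatrix}Y\\ f_\partial\end{pmatrix}$ for $\partial$ of length $m$.
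* $\mathfrak c_h$ is generated by the entries of $f_\partial$ for $\partial$ of length $\le m$.

**Theorem.**

(a) *A prime is special if and only if it is essential or contains $\mathfrak a$. It contains $\mathfrak a$ if and only if it is the annihilator of a submodule on which $\Theta$ is zero.*

(b) *A prime $Q$ of height $h$ is essential if and only if $Q=\mathfrak q\cap R$ for a minimal prime $\mathfrak q$ of $\mathfrak b_h$ that does not contain $\mathfrak c_h$. In particular, there are finitely many essential primes.*

This gives Theorem 5.1 of [KZ] with "some" replaced by "every".

**Corollary.** *There are only finitely many special primes $P$ such that $\Theta$ is nonzero on every stable submodule with annihilator $P$.*

The two wordings agree when $\alpha=1$ or $\Theta$ is injective. The Theorem says more than the Corollary: it determines every special prime, with no condition on $\Theta$. Section 3 derives the algorithm and Theorem 5.5 of [KZ].

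### Previous results and what is new

For Frobenius splittings, which have $\alpha=1$, finiteness is due to Kumar–Mehta [KM] and Schwede [Sc]. For injective $\Theta$ it is due to Sharp [Sh, Corollary 3.11] and Enescu–Hochster [EH, §3]. Their result and the Hartshorne–Speiser–Lyubeznik theorem together imply that there are finitely many essential primes. Blickle and Böckle [BB], following Gabber, proved a global $F$-finite version by induction on dimension. So finiteness itself is not new.

The known algorithms are recursive. For $\alpha=1$, Katzman and Schwede [KS] climb from one special prime to the next, using singular loci. For general $\alpha$, [KZ] adds an induction on $\alpha$. That argument uses Frobenius roots, $\star$-closures, changes of basis, a seven-step treatment of matrices with a zero column, and a division into five cases. Its base case assumes $F$-finiteness. Yesil [Ye] carries the same method over to polynomial rings.

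What is new is formula (b) and its proof. To my knowledge the formula is new even for $\alpha=1$. Finiteness and the algorithm both come from one triangular Jacobian matrix. The proof has no induction on $\alpha$, on dimension, or along chains of primes. It uses no closure operations, singular loci, uniform nilpotence theorem, or earlier finiteness theorem for Frobenius actions.

Some ingredients are classical. The duality in Step 1 below is that of [Ly] and [Ka]. For $\alpha=1$, congruence $(*)$ is a local form of Fedder's condition [Fe]. The number $h(p-1)$ is the "maximal multiplicity" of [LMP]. The existence of the fixed vector in Step 2 goes back to Hasse–Witt and Lang.

## 2. Proof of the Theorem

We use three standard facts.

1. **Matlis duality.** The map $M\mapsto M^\perp=\{w\in R^\alpha: Mw=0\}$ is an order-reversing bijection between submodules of $E^\alpha$ and submodules of $R^\alpha$. Moreover $\operatorname{Ann}M=\operatorname{Ann}(R^\alpha/M^\perp)$.
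2. **Frobenius on a regular ring.** The functor $F$ of base change along Frobenius is exact and commutes with localization. The map $r\otimes z\mapsto rT(z)$ identifies $F(E)$ with $E$.
3. **The Jacobian criterion** ([Na]; see [Ma, Theorem 30.10]). If $Q\subset R$ is a prime of height $h$, there are $t_1,\dots,t_h\in Q$ and derivations $D_1,\dots,D_h$ of $R$ with $\det(D_it_j)\notin Q$.

### Part (a)

The annihilator of a submodule of $\ker\Theta$ contains $\mathfrak a$. Conversely, let $Q\supseteq\mathfrak a$ be prime and put $N=R^\alpha/(\ker\Theta)^\perp$. Then $N_Q\ne0$, so $N/QN$ has annihilator $Q$ by Nakayama's lemma. Its dual is a submodule of $\ker\Theta$ with annihilator $Q$. In particular, $Q$ is special. Essential primes are special by definition.

Now let $M$ be stable, with prime annihilator $Q$ that is not essential. The descending chain $R\Theta^eM$ stabilizes at a module $M'$ with $R\Theta M'=M'$. Hence some $u\notin Q$ kills $M'$, and $uM\subseteq\ker\Theta^e$ for large $e$. The identity $\Theta^j(az)=a^{p^j}\Theta^jz$ shows that $\mathfrak a\ker\Theta^{j+1}\subseteq\ker\Theta^j$. Thus $u\mathfrak a^e\subseteq Q$, and so $\mathfrak a\subseteq Q$. ∎

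### Part (b)

Fix a prime $Q$ of height $h$ and put $m=h(p-1)$. Let $A=R_Q$, with maximal ideal $\mathfrak n$ and residue field $k$. A bar denotes reduction modulo $\mathfrak n$.

Choose $t_j$ and $D_i$ as in Fact 3. After multiplying by the adjugate matrix, we may assume $D_it_j=\varepsilon\delta_{ij}$ with $\varepsilon\notin Q$. The $t_j$ are independent modulo $\mathfrak n^2$, so they form a regular system of parameters of $A$. The element
$$g=(t_1\cdots t_h)^{p-1}\in\mathfrak n^m$$
generates the socle of $A/\mathfrak n^{[p]}$.

Derivations extend to $A$, kill $p$th powers, and preserve $\mathfrak n^{[p]}$. Let $\partial$ be a composite of the $D_i$, in any order, in which $D_i$ occurs $\mu_i$ times. For $v\in A$ and $|\nu|=|\mu|$, the Leibniz rule gives
$$\overline{\partial(v\,t^\nu)}=\begin{cases}\bar\varepsilon^{|\mu|}\,\mu_1!\cdots\mu_h!\;\bar v&\text{if }\nu=\mu,\\ 0&\text{otherwise,}\end{cases}\tag{1}$$
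because a term survives modulo $\mathfrak n$ only if every factor $t_j$ is differentiated.

#### Step 1. A congruence

*The prime $Q$ is essential if and only if, for some $r\ge1$, there are an $r\times\alpha$ matrix $\Lambda$ over $A$ with $\operatorname{rank}\bar\Lambda=r$ and a matrix $B\in GL_r(A)$ such that*
$$\Lambda^{[p]}U\equiv gB\Lambda\pmod{\mathfrak n^{[p]}}.\tag{$*$}$$

Let $M\subseteq E^\alpha$ and $W=M^\perp$. Let $G$ be a matrix whose $\beta$ columns generate $W$, and write $W^{[p]}$ for the span of the columns of $G^{[p]}$. Applying $F$ to the exact sequence $0\to M\to E^\alpha\xrightarrow{G}E^\beta$ gives $(R\,TM)^\perp=W^{[p]}$. Therefore
$$R\Theta M=M\iff W=U^{-1}(W^{[p]}),$$
where $U^{-1}$ denotes the preimage.

Next let $\Lambda$ be any $r\times\alpha$ matrix over $A$ with $\operatorname{rank}\bar\Lambda=r\geq 1$, and put $V=\ker(\bar\Lambda\colon A^\alpha\to k^r)$. Applying $F$ gives
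$$V^{[p]}=\ker\bigl(\Lambda^{[p]}\colon A^\alpha\to(A/\mathfrak n^{[p]})^r\bigr).$$
So $V=U^{-1}(V^{[p]})$ holds exactly when $\Lambda^{[p]}U$ is $\bar\Lambda$ followed by an injection $k^r\to(A/\mathfrak n^{[p]})^r$. Such injections land in the socle, so they are the maps $gB$ with $B\in GL_r(A)$. Thus $V=U^{-1}(V^{[p]})$ is equivalent to $(*)$ for some $B$.

If $M$ shows that $Q$ is essential, then $A^\alpha/W_Q$ is a nonzero $k$-vector space, and we take $V=W_Q$.

Conversely, given $(*)$, put $W=V\cap R^\alpha$. Then $R^\alpha/W$ is a nonzero submodule of $A^\alpha/V\cong k^r$, so its annihilator is $Q$. Applying $F$ to this inclusion gives $W^{[p]}=V^{[p]}\cap R^\alpha$. Hence $W=U^{-1}(W^{[p]})$, and $Q$ is essential.

#### Step 2. Differentiating the congruence

Assume $(*)$. We construct the prime $\mathfrak q$.

Let $\Omega$ be an algebraic closure of $k$. There is a nonzero row $c\in\Omega^r$ with $c^{[p]}\bar B=c$. Indeed, the equations $c^{[p]}-c\bar B^{-1}=0$ have leading terms $c_1^p,\dots,c_r^p$ and an invertible Jacobian matrix, so they have $p^r$ distinct solutions. Put $\lambda=c\bar\Lambda\ne0$. After renumbering, $\lambda_1\neq0$.

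Apply an operator $\partial$ of length $\le m$ to $(*)$. Since $g\in\mathfrak n^m$, the Leibniz rule gives $\bar\Lambda^{[p]}\,\overline{\partial U}=\overline{\partial g}\,\bar B\bar\Lambda$. Multiplying on the left by $c^{[p]}$, we get
$$\lambda^{[p]}\,\overline{\partial U}=\overline{\partial g}\;\lambda,\qquad\text{where }\overline{\partial g}=0\text{ if $\partial$ has length }<m.\tag{2}$$

Let $s$ be a variable, and let $\mathfrak q$ be the kernel of the $R$-algebra map
$$S\to\Omega[s],\qquad Y\mapsto s\lambda .$$
Then $\mathfrak q\cap R=Q$, and $\mathfrak b_h\subseteq\mathfrak q$ by (2). Since $\mathfrak q\subsetneq QS+(Y)$, the regular local ring $S_{\mathfrak q}$ has dimension at most $h+\alpha-1$.

Put $\Delta=D_1^{p-1}\cdots D_h^{p-1}$, and let $\Delta_i$ be $\Delta$ with one factor $D_i$ removed. Write $f_{\partial,j}$ for the $j$th entry of $f_\partial$. The following $h+\alpha-1$ elements lie in $\mathfrak b_h$:
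$$a_i=f_{\Delta_i,1}\quad(1\le i\le h),\qquad b_j=Y_jf_{\Delta,1}-Y_1f_{\Delta,j}\quad(2\le j\le\alpha).$$
Extend the $D_l$ to $S$ by $D_lY=0$. Since $f_\partial$ involves only $p$th powers of the $Y_l$, we have
$$D_la_i=f_{D_l\Delta_i,1},\qquad \frac{\partial a_i}{\partial Y_l}=0,\qquad \frac{\partial b_j}{\partial Y_l}=\delta_{jl}f_{\Delta,1}\quad(l\ge2).$$
By (1) and (2), the Jacobian matrix of the $a_i,b_j$ with respect to $D_1,\dots,D_h,\partial/\partial Y_2,\dots,\partial/\partial Y_\alpha$ is, modulo $\mathfrak q$,
$$\begin{pmatrix}\sigma I_h&0\\ *&\sigma I_{\alpha-1}\end{pmatrix},\qquad \sigma=\overline{\Delta g}\,\lambda_1s^p\ne0 .$$

So these $h+\alpha-1$ elements are linearly independent in $\mathfrak qS_{\mathfrak q}/\mathfrak q^2S_{\mathfrak q}$. By the dimension bound, they generate $\mathfrak qS_{\mathfrak q}$. Hence $\mathfrak q$ is a minimal prime of $\mathfrak b_h$. It does not contain $\mathfrak c_h$, because $f_{\Delta,1}\mapsto\sigma$.

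**This proves finiteness and the Corollary**, since $\mathfrak b_0,\dots,\mathfrak b_d$ have finitely many minimal primes. The last step shows that the formula produces no extra primes.

#### Step 3. The converse

Let $\mathfrak q$ be any prime of $S$ over $Q$ that contains $\mathfrak b_h$ but not $\mathfrak c_h$. Let $\lambda$ be the image of $Y$ in an algebraic closure of the residue field of $\mathfrak q$. Then $\lambda^{[p]}\overline{\partial U}=0$ for all $\partial$ of length $<m$. For some $\partial_0$ of length $m$, the row $\lambda^{[p]}\overline{\partial_0U}$ is nonzero and proportional to $\lambda$. After rescaling $\lambda$, we have
$$\lambda^{[p]}\,\overline{\partial_0U}=\lambda\neq0.\tag{3}$$

Let $c=(c_1,\dots,c_r)$ be a basis of the $k$-span $L$ of the entries of $\lambda$. Then $\lambda=c\bar\Lambda$ for a matrix $\Lambda$ over $A$ with $\operatorname{rank}\bar\Lambda=r$. By (3), $L$ lies in the span of $c_1^p,\dots,c_r^p$. So $c^{[p]}$ is also a basis of $L$, and $c=c^{[p]}C$ with $C\in GL_r(k)$. Comparing coefficients in the basis $c^{[p]}$ gives
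$$\overline{\partial(\Lambda^{[p]}U)}=0\quad\text{for $\partial$ of length }<m,\qquad\overline{\partial_0(\Lambda^{[p]}U)}=C\bar\Lambda.\tag{4}$$

Let $v$ be an entry of $\Lambda^{[p]}U$, and suppose $v\in\mathfrak n^j+\mathfrak n^{[p]}$ with $j<m$. Write $v\equiv\sum v_\nu t^\nu$ modulo $\mathfrak n^{[p]}$, summing over $|\nu|=j$ with all $\nu_i<p$. By (1) and (4), every $v_\nu$ lies in $\mathfrak n$, so $v\in\mathfrak n^{j+1}+\mathfrak n^{[p]}$. It follows that
$$v\in\mathfrak n^m+\mathfrak n^{[p]}=gA+\mathfrak n^{[p]}.$$

Thus $\Lambda^{[p]}U\equiv gX$ modulo $\mathfrak n^{[p]}$ for some matrix $X$. By (4), $\overline{\partial_0g}\,\bar X=C\bar\Lambda\ne0$, so $\bar X=\bar B\bar\Lambda$ for some $B\in GL_r(A)$. Since $g\mathfrak n\subseteq\mathfrak n^{[p]}$, this gives $(*)$. By Step 1, $Q$ is essential. ∎

## 3. Consequences

### 3.1 The algorithm

Suppose that $K$ is $F$-finite or that $U$ has polynomial entries. Then $U$ is a finite sum $\sum_\rho \rho\,U_\rho^{[p]}$. Here $\rho$ runs over the monomials with exponents $<p$ in the $x_i$ and in finitely many members $\tau_j$ of a $p$-basis of $K$. For perfect $K$ there are no $\tau_j$.

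On the subring $R^p[x,\tau]$, every derivation of $R$ is an $R$-linear combination of the $\partial/\partial x_i$ and $\partial/\partial\tau_j$. These partial derivatives preserve the subring. By the Leibniz rule, their composites suffice in the definitions of $\mathfrak b_h$ and $\mathfrak c_h$, so both ideals have explicit finite sets of generators.

Also $\Theta z=\sum_\rho\rho\,T(zU_\rho)$. Comparing coefficients of inverse monomials shows that this vanishes exactly when every $zU_\rho$ does. Hence $\mathfrak a=\operatorname{Ann}\bigl(R^\alpha/\sum_\rho\operatorname{Im}U_\rho\bigr)$.

> **Algorithm.** For each $h=0,\dots,d$, compute the minimal primes of $\mathfrak b_h$ that do not contain $\mathfrak c_h$. Eliminate $Y$ and keep the primes of height $h$. These are the essential primes. All other special primes contain $\mathfrak a$, and every prime containing $\mathfrak a$ is special.

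For polynomial $U$, which is the input in [KZ, §6], the computation can be done in $S_0=K[x][Y]$. The essential primes of $R$ are then the minimal primes of the ideals $Q_0R$, where $Q_0$ runs over the output.

To see this, use flatness of $K[x]\to R$. Suppose $Q_0=\mathfrak q_0\cap K[x]$ is in the output. A minimal prime $Q$ of $Q_0R$ lies over $Q_0$ and has the same height. Some prime of $S$ lies over both $Q$ and $\mathfrak q_0$, so Step 3 shows that $Q$ is essential.

Conversely, take $Q$ and $\mathfrak q$ as in Step 2. By flatness, $\mathfrak q_0=\mathfrak q\cap S_0$ is minimal over the polynomial version of $\mathfrak b_h$ and has the same height $h+\alpha-1$ as $\mathfrak q$. Put $Q_0=Q\cap K[x]$. Since $\mathfrak q_0\subsetneq Q_0S_0+(Y)$, the height of $Q_0$ is at least $h$. So it equals $h$, the prime $Q_0$ is in the output, and $Q$ is minimal over $Q_0R$.

### 3.2 Theorem 5.5 of Katzman and Zhang

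Let $P$ be special. If $P\supseteq\mathfrak a$, every prime containing $P$ is special. Otherwise, by part (a), *the special primes $Q$ minimally containing $P$ are the minimal members of the finite set*
$$\{\text{essential primes strictly containing }P\}\ \cup\ \{\text{minimal primes of }P+\mathfrak a\}.$$

This solves the problem of [KZ, Theorem 5.5] without its five cases. Cases (I)(b) and (II)(a) there pass to an action on $E^{\alpha-1}$ in order to find $Q$ by induction, which is no longer needed. For completeness, we check the conclusions of the other three cases.

*Cases (I)(a) and (II)(b).* Let $q\in Q\setminus P$, let $M$ be the largest stable submodule killed by $P+(q)$, and put $J=\operatorname{Ann}M\subseteq Q$. The claim is that $Q$ is minimal over $J$. A minimal prime of $J$ inside $Q$ has the form $(J:a)=\operatorname{Ann}(aM)$. It is therefore special. It strictly contains $P$, so it equals $Q$.

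*Case (II)(c).* Here the entries of $U$ lie in $(P^{[p]}:P)$. The socle of $R_P/P^{[p]}R_P$ is cyclic, so $aU\equiv\gamma X$ modulo $P^{[p]}$ for some $a\notin P$, some $\gamma\in(P^{[p]}:P)$ and some matrix $X$ over $R$. The claim is that $\det X\notin Q$ implies $\gamma Q\subseteq Q^{[p]}$, that is, $Q$ is special for $\gamma T$.

Let $W$ be dual to a stable submodule with annihilator $Q$. Then $UW\subseteq W^{[p]}$, so $\gamma QXR^\alpha\subseteq W^{[p]}$. Hence $(\det X)\gamma Q$ kills $(R^\alpha/W^{[p]})_Q\cong(A/\mathfrak n^{[p]})^r$, where $r\geq1$. The claim follows because $Q^{[p]}$ is $Q$-primary.

### 3.3 Other Artinian modules and radical annihilators

Let $H$ be any Artinian $R$-module with a Frobenius map, and embed it in some $E^\alpha$. By injectivity, the map $F(H)\to H\subseteq E^\alpha$ extends to $F(E^\alpha)=E^\alpha$. So $H$ is a stable submodule for some $U$.

The Theorem holds for submodules of $H$, with the same proof and two changes. Take $\mathfrak a=\operatorname{Ann}(H\cap\ker\Theta)$, and keep only those $\mathfrak q$ that contain $Yw$ for all $w\in H^\perp$. Indeed, the extra condition in Step 1 is $\bar\Lambda H^\perp=0$. It implies $\lambda H^\perp=0$ in Step 2. It follows from $\lambda H^\perp=0$ in Step 3, where the $c_i$ are independent over $k$.

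Finally, a radical ideal is the annihilator of a stable submodule exactly when its minimal primes are special. For one direction use the submodules $aM$ as in §3.2. For the other take a sum of stable submodules.

### 3.4 An example

The second example of [KZ, §6] has $R=\mathbb F_2[[x,y,z]]$ and
$$U=\begin{pmatrix}xu&yu\\ xv&yv\end{pmatrix},\qquad u=x^3+y^3+z^3,\quad v=x^2+z^4 .$$
Here $Y^{[2]}U=w\cdot(x,y)$ with $w=Y_1^2u+Y_2^2v$. Over a prime of height one, the conditions in (b) say that $w=0$, that some partial derivative of $w$ is nonzero, and that $Y$ is proportional to $(x,y)$.

At $Y=(x,y)$, the element $w$ becomes $\eta=x^2u+y^2v$, and $\partial w/\partial z$ becomes $x^2z^2$, which is coprime to $\eta$. So the essential primes of height one are generated by the prime factors $\pi$ of $\eta$.

These primes are missing from the list in [KZ]. They can be confirmed directly. Since $\Theta(xe,ye)=\eta\,T(e)\,(x,y)$, the module $\{(xe,ye):e\in E,\ \pi e=0\}$ is stable, and its annihilator is $(\pi)$.
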